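\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tn}{\mathbb{T}^N}
\newcommand{\Tl}{\mathbb{T}^L}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand*{\theknown}{\Roman{known}}
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}
\newtheorem{example}{Example}

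\title{The Exact Glasner Function in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By theorems of Glasner, Berend--Peres and Kelly--L\^e, every sufficiently large subset of $\Tn$ is carried to an $\ep$-dense subset of $\Tl$ by some integer matrix. We determine exactly how large the set must be, in the Euclidean metric, when $N$ exceeds a constant multiple of $L\log 2L$ and $M=\sqrt L/(2\ep)$ is a large integer. For $L=1$ the result holds for all small $\ep$. We also find all the extremal sets. Up to translation, each consists of the points of order at most $M$ together with the solutions of $qx=\omega$, $1\le q\le 2M/3$, where $\omega$ is a point of order three. In particular the threshold is asymptotic to an explicit multiple of $\ep^{-N-1}$. When density is measured by boxes, we find the threshold up to a relative error that is exponentially small in $N$.
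\end{abstract}
\maketitle

\section{Introduction}

Write $\T=\R/\Z$ and give $\Tl$ its flat Euclidean metric. A subset of $\Tl$ is $\ep$-\textit{dense} if it meets every open ball of radius $\ep$. Our subject begins with the following result \cite{glasner}.

\begin{known}[Glasner]
If $X\subset\T$ is infinite and $\ep>0$, then $nX$ is $\ep$-dense in $\T$ for some integer $n$.
\end{known}

In higher dimensions the integer $n$ is replaced by an $L\times N$ integer matrix $T$, viewed as a homomorphism $\Tn\to\Tl$. Call $X\subset\Tn$ \textit{exceptional} if none of the sets $TX$ is $\ep$-dense in $\Tl$, and let $k(\ep;L,N)$ be the largest cardinality of an exceptional set. The basic quantitative problem is to find this function. Berend and Peres \cite{bp} proved that it is finite for the circle and gave the lower bound in
\[
\ep^{-2}\ll k(\ep;1,1)\ll_\delta \ep^{-2-\delta}\qquad(\delta>0).
\]
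The upper bound is due to Alon and Peres \cite{ap}. Their harmonic analysis method was taken to higher dimensions in \cite[Theorem 4]{kl}.

\begin{known}[Kelly--L\^e]
For all $L,N\geq1$ one has $k(\ep;L,N)\ll_{L,N}\ep^{-3LN}$.
\end{known}

Dong \cite{dong} obtained the exponent $4N+\delta$ for $L=N\ge2$, and hence for $L\le N$, using only matrices in $\mathrm{SL}_N(\Z)$. Upper bounds for other families of matrices, such as those with polynomial or prime entries, are given in \cite{kl,bf1,bf2,shp,raj}. To our knowledge, no asymptotic formula for $k(\ep;L,N)$ was known for any pair $(L,N)$, nor any description of the largest exceptional sets.

We solve both problems when $N$ is large compared with $L$. The answer is best introduced by examples. Put
\[
M=\frac{\sqrt L}{2\ep},\qquad S_N(M)=\sum_{1\le q\le M}q^N,\qquad J_N(q)=q^N\prod_{p\mid q}(1-p^{-N}).
\]
Jordan's totient $J_N(q)$ counts the points of order $q$ in $\Tn$. Suppose that $\psi(X)$ misses an open arc of length $1/M$ for every character $\psi:\Tn\to\T$. Then $X$ is exceptional. Indeed, each row of $T$ provides such an arc, and the midpoints of these arcs form a point at distance at least $\sqrt L/(2M)$ from $TX$.

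\begin{example}\label{ex1}
Let $\cF_M$ be the Farey set, consisting of the points of $\Tn$ of order at most $M$. Its image under any character misses both $(-1/M,0)$ and $(0,1/M)$. For $N=1$ this is the example of Berend and Peres.
\end{example}

\begin{example}\label{ex2}
Let $\theta\in\Tn$ have infinite order, and let
\[
\cG_M(\theta)=\{x\in\Tn: qx=\theta\text{ for some }1\le q\le M\}.
\]
If $t\in[0,1)$ represents $\psi(\theta)$, then $\psi(\cG_M(\theta))$ misses $((t-1)/M,t/M)$. This set has $S_N(M)$ points, so it is larger than $\cF_M$ when $M\geq2$.
\end{example}

\begin{example}\label{ex3}
The Farey set leaves two gaps where one would do, and there is room for more points. Let $\omega\in\Tn$ have order $3$, and put
\[
\cE_M(\omega)=\cF_M\cup\{x\in\Tn: qx=\omega\text{ for some }1\le q\le 2M/3\}.
\]
Its image under $\psi$ misses $(-1/M,0)$ if $\psi(\omega)\in\{0,1/3\}$, and misses $(0,1/M)$ if $\psi(\omega)=2/3$. A solution of $qx=\omega$ with $q\le 2M/3$ either has order $3q$ or has order at most $3q/2\le M$. Multiplication by $q$ distributes the points of order $3q$ equally among the $3^N-1$ points of order $3$. Hence
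\begin{equation}\label{size}
|\cE_M(\omega)|=\sum_{q\le M}J_N(q)+\frac1{3^N-1}\sum_{\substack{M<q\le 2M\\ 3\mid q}}J_N(q).
\end{equation}
\end{example}

In high dimensions the last example is optimal, and it is the only one that is.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $N\ge C_0L\log 2L$ and $M=\sqrt L/(2\ep)\ge 10^7L^2$. If $L\ge2$, assume also that $M$ is an integer. Then
\[
k(\ep;L,N)=\sum_{q\le M}J_N(q)+\frac1{3^N-1}\sum_{\substack{M<q\le 2M\\ 3\mid q}}J_N(q).
\]
The exceptional sets of this cardinality are precisely the translates of the sets $\cE_M(\omega)$, where $\omega$ has order $3$.
\end{theorem}

\begin{corollary}\label{asymp}
If $N\ge C_0L\log 2L$, then as $\ep\to0$,
\[
k(\ep;L,N)\sim\frac1{(N+1)\zeta(N+1)}\left(1+\frac{2^{N+1}-1}{3^{N+1}-1}\right)\left(\frac{\sqrt L}{2\ep}\right)^{N+1}.
\]
\end{corollary}

\begin{remarks}
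\noindent\begin{itemize}
\item The condition on $N$ does not involve $\ep$, and $C_0$ is effectively computable. Our method does not reach the circle or the case $N=L$. Some condition on $N$ is needed, as we explain in Section \ref{concl}.
\item The extremal configuration is stable. Under the same hypotheses, an exceptional set with at least $S_N(M)+0.64^NM^{N+1}$ points lies entirely in a translate of some $\cE_{1.001M}(\omega)$; see Proposition \ref{stability}.
\end{itemize}
\end{remarks}

Kelly and L\^e measure density with boxes. Define $k_\square(\ep;L,N)$ in the same way as $k(\ep;L,N)$, but with open axis-parallel cubes of side $2\ep$ in place of balls. The two functions agree for $L=1$, and Corollary \ref{asymp} gives $k_\square(\ep;L,N)\asymp_{L,N}\ep^{-N-1}$ in its range. The constant, however, is governed by a covering problem. Say that a subset $\Theta$ of an abelian group is $L$-\textit{covered} if, for any $L$ homomorphisms $\psi_1,\dots,\psi_L$ from the group to $\T$, there are $c_1,\dots,c_L\in\T$ with $\Theta\subset\bigcup_l\psi_l^{-1}(c_l)$. Let $\kappa_L$ be the largest cardinality of an $L$-covered set.

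\begin{theorem}\label{boxes}
We have $2^L-1\le\kappa_L\le(2^L-1)^2$. For each $L$ there are $c<1$ and $N_0$ such that, whenever $N\ge N_0$ and $M=1/(2\ep)\ge1$,
\[
\kappa_LS_N(M)\le k_\square(\ep;L,N)\le\kappa_LS_N(M)+c^NM^{N+1}.
\]
\end{theorem}

As in \cite{ap,kl}, our analytic input is a second moment estimate for exponential sums. We apply it after cutting $X$ into pieces, each of which is well spread inside a coset of a finite subgroup. This greedy decomposition is modelled on the spread approximations of Kupavskii and Zakharov \cite{kz}, which grew out of the work of Alweiss, Lovett, Wu and Zhang \cite{alwz} on sunflowers. We then pass from approximate to exact structure, in the manner of the stability method of extremal combinatorics.

Section \ref{prelim} fixes notation and records some standard lemmas. Section \ref{rough} shows that exceptional sets behave like unions of cosets. Theorem \ref{main} and Corollary \ref{asymp} are proved in Section \ref{exact}, and Theorem \ref{boxes} in Section \ref{boxsec}. Section \ref{concl} discusses what remains open.

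\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}
We write $e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\Z$. For $\bxi$ in $\R^L$ or $\Tl$, put $\|\bxi\|_2=(\sum_l\|\xi_l\|^2)^{1/2}$. The usual norms on $\R^L$ are written $|\cdot|_1$ and $|\cdot|_\infty$. A \textit{coset of level} $q$ is a set
\[
C(q,\theta)=\{x\in\Tn:qx=\theta\},
\]
where $q$ is a positive integer and $\theta\in\Tn$. It has $q^N$ elements.

Let $G$ be the compact group of \textit{all} homomorphisms $\Tn\to\T$, continuous or not, with the topology of pointwise convergence. We regard $\Psi=(\psi_1,\dots,\psi_L)\in G^L$ as a homomorphism $\Tn\to\Tl$, and we write $\bm\cdot\Psi=\sum_lm_l\psi_l$ for $\bm\in\Z^L$. The continuous characters separate points, so they are dense in $G$ by Pontryagin duality. For finite $X$, the condition that $\Psi(X)$ miss some open ball or cube of a given size is closed in $\Psi$. Thus we may use all $\Psi\in G^L$ in the definitions of $k$ and $k_\square$.

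A ball of radius $\sqrt L/(2M)$ contains a cube of side $1/M$. Hence every exceptional set $X$ satisfies
\begin{equation}\label{cube}
\Psi(X)\text{ misses an open cube of side }1/M\text{ for every }\Psi\in G^L.
\end{equation}
We say that $Y\subset C(q,\theta)$ is \textit{full for} $\Psi$ if $\Psi(Y)$ is the whole grid $\{\bxi\in\Tl:q\bxi=\Psi(\theta)\}$. If $X$ satisfies (\ref{cube}) and has such a subset $Y$, then $q\le M$.

\subsection{Preliminaries}
For finite nonempty $Y\subset\Tn$ and $\psi\in G$, put
\[
\widehat Y(\psi)=\frac1{|Y|}\sum_{y\in Y}e(\psi(y)).
\]
If $Y\subset C(q,\theta)$, then $|\widehat Y(\bm\cdot\Psi)|$ depends only on $\bm$ modulo $q$. By Fourier inversion on $(\Z/q\Z)^L$, the set $Y$ is full for $\Psi$ provided that
\begin{equation}\label{fullcrit}
\sum_{\mathbf 0\ne\bm\in(\Z/q\Z)^L}|\widehat Y(\bm\cdot\Psi)|<1.
\end{equation}
The order of $\bm$ modulo $q$ is $d=q/\gcd(q,m_1,\dots,m_L)$, and at most $d^L$ residue classes have order $d$.

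Let $H$ be a subgroup of $\Tn$. The elements of $G^L$ that agree on $H$ with a given $\Psi_0$ form a coset of a closed subgroup. If $\Psi$ is uniformly distributed on this coset, then orthogonality of characters gives
\begin{equation}\label{moment}
\E\,|\widehat Y(\bm\cdot\Psi)|^2\le\frac{\#\{(y,y')\in Y^2:m_l(y-y')\in H\text{ for all }l\}}{|Y|^2}.
\end{equation}

We use the following inequality of Barton, Montgomery and Vaaler \cite[Corollary 2]{bmv}; see also \cite[Lemma 1]{kl}.

\begin{lemma}\label{bmv}
Let $M\ge1$. If $\bxi_1,\dots,\bxi_k\in\Tl$, not necessarily distinct, all lie outside some open cube of side $1/M$, then
\[
\frac k3\le\sum_{\substack{\bm\in\Z^L\\0<|\bm|_\infty\le 2LM}}\left|\sum_{i=1}^ke(\bm\cdot\bxi_i)\right|.
\]
\end{lemma}

\begin{lemma}\label{small}
Let $z\in\Tn$. If $\|\psi(z)\|<1/3$ for all $\psi\in G$, then $z=0$. If $\|\psi(z)\|<2/5$ for all $\psi\in G$, then $3z=0$.
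\end{lemma}
\begin{proof}
The maximum of $\|\psi(z)\|$ is $(n-1)/(2n)$ if $z$ has odd order $n$, and is $1/2$ otherwise.
\end{proof}

The last lemma is a familiar fact about Freiman homomorphisms.

\begin{lemma}\label{freiman}
Let $I$ be a set of $n\ge10$ consecutive integers, and let $Q\subset I$ satisfy $|I\setminus Q|\le n/10$. Let $\phi$ be a map from $Q$ to an abelian group such that $\phi(q_1)+\phi(q_2)=\phi(q_3)+\phi(q_4)$ whenever $q_1+q_2=q_3+q_4$. Then there are group elements $\alpha,\gamma$ with $\phi(q)=\alpha+q\gamma$ for all $q\in Q$.
\end{lemma}
\begin{proof}
Let $r=|I\setminus Q|$. When $q,q+h\in Q$, the difference $\gamma_h=\phi(q+h)-\phi(q)$ depends only on $h$. For $0\le h\le r$ we have $n-h-1>3r$, so some $q$ has $q,q+h,q+h+1\in Q$. Hence $\gamma_{h+1}=\gamma_h+\gamma_1$, and so $\gamma_h=h\gamma_1$ for $0\le h\le r+1$. Consecutive elements of $Q$ differ by at most $r+1$, and the lemma follows.
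\end{proof}

\section{The approximate version}\label{rough}

We first show that a large set satisfying (\ref{cube}) is concentrated on well populated cosets. It is essential that the error term be a small multiple of $M^{N+1}$, with no further factor depending on $M$. Set
\[
\Lambda=(60L)^{16L}.
\]

\begin{proposition}\label{cover}
Let $M\ge1$, $N\ge16L$ and $1/2\le u\le1$, and let $X\subset\Tn$ be a finite set satisfying (\ref{cube}). Then all but at most $\Lambda u^NM^{N+1}$ points of $X$ lie in cosets $C$ of level at most $M$ with $|X\cap C|>(uM)^N$.
\end{proposition}
\begin{proof}
Put $A=4L+4$. We partition $X$ into \textit{pieces} as follows. If the set $X'$ of unassigned points is nonempty, choose $q$ and a coset $C$ of level $q$ to maximize $|X'\cap C|/q^A$, and declare $Y=X'\cap C$ to be a piece of level $q$. Then
\begin{equation}\label{spread}
|X'\cap C'|\le(g/q)^A|Y|\quad\text{for every $g$ and every coset $C'$ of level $g$.}
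\end{equation}

Let $\Psi$ be uniform on $G^L$, and let $\bm$ have order $d$ modulo $q$. Two points of $Y$ are counted in (\ref{moment}), with $H=\{0\}$, exactly when they lie in a common coset of level $q/d$. So (\ref{spread}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{decay}
\E\,|\widehat Y(\bm\cdot\Psi)|\le d^{-A/2}=d^{-2L-2}.
\end{equation}
The sum in (\ref{fullcrit}) therefore has mean at most $\sum_{d\ge2}d^{-L-2}<1$. Thus $Y$ is full for some $\Psi$, and every piece has level at most $M$.

Now fix $q\le M$ and $K>0$, and let $Z$ be the union of the pieces of level $q$ having at most $K$ points. We claim that
\begin{equation}\label{level}
|Z|\le(30LM/q)^{16L}K.
\end{equation}
Assume that $Z$ is nonempty. Since $\widehat Z$ is a convex combination of the corresponding $\widehat Y$, it satisfies (\ref{decay}). To get a second bound, apply (\ref{spread}) at the moment when the first piece of $Z$ was chosen. At that moment $Z\subset X'$, so every coset of level $g$ contains at most $(g/q)^AK$ points of $Z$. Taking $g=\gcd(m_1,\dots,m_L)$ in (\ref{moment}), we find for $0<|\bm|_\infty\le2LM$ that
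\[
\E\,|\widehat Z(\bm\cdot\Psi)|\le\sigma,\qquad\text{where }\sigma^2=(2LM/q)^AK/|Z|.
\]
The two bounds together give $\E\,|\widehat Z(\bm\cdot\Psi)|\le d^{-3(L+1)/2}\sigma^{1/4}$. If $\bm$ has order $d$ modulo $q$, then its coordinates are multiples of $q/d$. So there are at most $(6LMd/q)^L$ such $\bm$ with $0<|\bm|_\infty\le2LM$. Applying Lemma \ref{bmv} to $Z$ and averaging over $\Psi$, we obtain
\[
\frac13\le\left(\frac{6LM}q\right)^L\sigma^{1/4}\sum_{d\ge1}d^{-(L+3)/2}\le\frac{\pi^2}6\left(\frac{6LM}q\right)^L\sigma^{1/4}.
\]
Hence $|Z|\le5^8(6LM/q)^{8L}(2LM/q)^{4L+4}K$, which implies (\ref{level}).

A piece of level $q$ has at most $q^N$ points. Take $K=\min(q,uM)^N$ in (\ref{level}). Since $N\ge16L$, the pieces of level $q$ and size at most $(uM)^N$ contain in total at most $(30L/u)^{16L}(uM)^N\le\Lambda(uM)^N$ points. Summing over $q\le M$ proves the proposition.
\end{proof}

Next we show that a well populated coset is almost always full, even after we prescribe $\Psi$ at several points. This will let us choose those values as we please.

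\begin{proposition}\label{fill}
Let $Y\subset C(q,\theta)$ with $|Y|\ge(5q/8)^N$. Let $H$ be a subgroup of $\Tn$ generated by at most $h$ elements, and suppose that $N\ge2L+h+6$. If $\Psi$ is uniformly distributed among the elements of $G^L$ agreeing on $H$ with a given $\Psi_0$, then the probability that $Y$ is not full for $\Psi$ is at most $2^{L+1+h/2}(4/5)^{N/2}$.
\end{proposition}
\begin{proof}
Let $\bm$ have order $d$ modulo $q$. If $(y,y')$ is counted in (\ref{moment}), then $(q/d)(y-y')$ belongs to $H$, because $q(y-y')=0$. It is also killed by $d$, and $H$ has at most $d^h$ such elements. So each $y'$ occurs in at most $d^h(q/d)^N$ pairs, and
\[
\E\,|\widehat Y(\bm\cdot\Psi)|^2\le(8/5)^Nd^{h-N}.
\]
We have $\sum_{d\ge2}d^{-a}\le2^{1-a}$ for $a\ge3$. The mean of the sum in (\ref{fullcrit}) is therefore at most
\[
(8/5)^{N/2}\sum_{d\ge2}d^{L+(h-N)/2}\le2^{L+1+h/2}(4/5)^{N/2},
\]
and Markov's inequality finishes the proof.
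\end{proof}

\section{The exact version}\label{exact}

Here is the plan. A large exceptional set must populate a coset of almost every level close to $M$. These cosets turn out to be aligned as in Example \ref{ex2}, for some $\theta$, and they determine the missed ball almost exactly. To have appreciably more than $S_N(M)$ points, the set must also populate a coset outside this family. This is possible only if $\theta=0$ and the new coset comes from a point of order $3$. Once that is known, every remaining point can be located.

Throughout this section $L,N,M$ are as in Theorem \ref{main}. Put
\[
\lambda=\frac1{100L},\qquad\eta=\frac1{10^7L^2},\qquad\rho=2^{L+3}(4/5)^{N/2}.
\]
Thus $\eta M\ge1$, and $\rho$ bounds the probability in Proposition \ref{fill} when $h\le4$. We take $C_0$ so large that $N\ge16L$ and
\begin{equation}\label{largeN}
\begin{gathered}
\rho\le\eta/4,\qquad\Lambda\,0.95^N\le\eta\,0.99^N,\qquad\Lambda(5/8)^N<0.64^N,\\
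0.64^N\le\frac{0.65^N}{200}-2^{1-N},\qquad10^4L^2\,0.7^N<\frac{0.99^N}2-(5/8)^N.
\end{gathered}
\end{equation}

We have $J_N(q)\ge(1-2^{1-N})q^N$ and $J_N(3q)/(3^N-1)\ge q^N/2$. Also $[0.65M,2M/3]$ contains at least $M/100$ integers. So (\ref{size}) and (\ref{largeN}) show that $X=\cE_M(\omega)$ satisfies
\begin{equation}\label{big}
|X|\ge S_N(M)+0.64^NM^{N+1}.
\end{equation}
From now on $X$ is any exceptional set satisfying (\ref{big}).

Call a coset $C$ \textit{heavy} if its level is at most $M$ and $|X\cap C|>(5M/8)^N$. Its level then exceeds $5M/8$, and Proposition \ref{fill} applies to $X\cap C$. We say that $C$ is full for $\Psi$ when $X\cap C$ is.

Suppose that a heavy coset $C(q,\theta)$ is full for $\Psi$, and that $\Psi(X)$ misses the open ball of radius $\ep$ centered at $\bbeta$. Then
\begin{equation}\label{far}
\|q\bbeta-\Psi(\theta)\|_2\ge\frac qM\cdot\frac{\sqrt L}2.
\end{equation}
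Write $v=1-q/M$, $d_l=\|q\beta_l-\psi_l(\theta)-1/2\|$ and $f(y)=y(1-y)$. Since $\|q\beta_l-\psi_l(\theta)\|^2=1/4-f(d_l)$ and $f(d_l)\ge d_l/2$, inequality (\ref{far}) gives
\begin{equation}\label{hole}
\sum_{l=1}^Lf(d_l)\le Lf(v/2),\qquad\sum_{l=1}^Ld_l\le Lv.
\end{equation}

Let $I$ be the set of integers in $[(1-\lambda)M,M]$, and let $Q$ be the set of $q\in I$ for which there is a heavy coset of level $q$.

\begin{lemma}\label{align}
We have $|I\setminus Q|\le\eta M$. After a translation of $X$, there is $\theta\in\Tn$ such that $C(q,\theta)$ is heavy for every $q\in Q$.
\end{lemma}
\begin{proof}
Let $C(q_i,\theta_i)$, $1\le i\le4$, be heavy cosets, not necessarily distinct, with $q_i\ge0.95M$ and $q_1+q_2=q_3+q_4$. We claim that $z=\theta_1+\theta_2-\theta_3-\theta_4$ is zero. Let $\psi\in G$. By Proposition \ref{fill} there is a $\Psi$ that agrees with $(\psi,\dots,\psi)$ at the four points $\theta_i$ and for which all four cosets are full. Let $\bbeta$ be the center of a missed ball. For each $l$, the four quantities $q_i\beta_l-\psi(\theta_i)-1/2$, taken with signs $+,+,-,-$, sum to $-\psi(z)$. Hence (\ref{hole}) gives $L\|\psi(z)\|\le4L/20$, and $z=0$ by Lemma \ref{small}.

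Taking all $q_i$ equal and $\theta_2=\theta_4$, we see that each level $q\ge0.95M$ carries at most one heavy coset. Proposition \ref{cover} with $u=0.95$ now yields
\[
|X|\le S_N(M)-|I\setminus Q|\,(0.99M)^N+\Lambda\,0.95^NM^{N+1}.
\]
By (\ref{big}) and (\ref{largeN}), $|I\setminus Q|\le\eta M$. For $q\in Q$ let $C(q,\theta_q)$ be the heavy coset of level $q$. The claim and Lemma \ref{freiman} show that $\theta_q=\theta+q\gamma$ for some $\theta,\gamma\in\Tn$. Replace $X$ by $X-\gamma$.
\end{proof}

We fix this translation and this $\theta$. Put
\[
M'=\max Q,\qquad s=1-M'/M,\qquad\delta=2000L^2s.
\]
As $M-M'\le|I\setminus Q|+1$, we have $s\le2\eta$ and $\delta\le4\cdot10^{-4}$. The next lemma locates the missed ball and reduces the problem to one coordinate. Its errors are proportional to $s$, which is what will allow an exact conclusion.

\begin{lemma}\label{pin}
Let $C(p,\omega)$ be a heavy coset and put $u=p/M$. For every $x\in X$ and $\psi\in G$ there is a real number $b$ such that
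\begin{enumerate}[(i)]
\item $b\equiv\psi(\theta)+1/2\pmod1$ and $|b|\le1/2+\delta$;
\item $\|ub-\psi(\omega)\|\ge u(1/2-\delta)$;
\item $\|b/M-\psi(x)\|\ge(1/2-\delta)/M$;
\item if $L=1$, $\theta=0$ and $b=-1/2$, then $\psi(x)\notin(-1/M,-\delta/M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\Psi$ at random, agreeing with $(\psi,0,\dots,0)$ at $\theta$, $\omega$ and $x$. Let $Q'$ be the set of $q\in Q$ for which $C(q,\theta)$ is full. By Proposition \ref{fill} and Markov's inequality, $|Q\setminus Q'|>\eta M$ with probability at most $\rho/\eta\le1/4$. So we may fix $\Psi$ such that $|I\setminus Q'|\le2\eta M$, $M'\in Q'$, and $C(p,\omega)$ is full. Let $\bbeta\in\R^L$ represent the center of a missed ball, and let $\bt\in\R^L$ represent $\Psi(\theta)+(1/2,\dots,1/2)$.

By (\ref{hole}), for $q\in Q'$ we can write
\[
q\bbeta-\bt=\bj_q+\be_q,\qquad\bj_q\in\Z^L,\qquad|\be_q|_1\le L(1-q/M)\le L\lambda=\frac1{100}.
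\]
If $q_1+q_2=q_3+q_4$ in $Q'$, then the integer vector $\bj_{q_1}+\bj_{q_2}-\bj_{q_3}-\bj_{q_4}$ has norm at most $4/100$, and so vanishes. By Lemma \ref{freiman}, $\bj_q=\bj+q\ba$ with $\bj,\ba\in\Z^L$. Replacing $\bbeta$ by $\bbeta-\ba$ and $\bt$ by $\bt+\bj$, we may assume that
\[
q\bbeta-\bt=\be_q\qquad(q\in Q').
\]
Let $q_0=\min Q'$. Then $M'-q_0\ge|Q'|-1\ge\lambda M/2$. Subtracting the equations for $M'$ and $q_0$ gives $(M'-q_0)|\bbeta|_1\le2L\lambda$, so $M|\bbeta|_1\le4L$. Consequently
\begin{equation}\label{center}
|M\bbeta-\bt|_1\le|\be_{M'}|_1+sM|\bbeta|_1\le5Ls.
\end{equation}

We take $b=t_1$. Let $v_0=1-q_0/M$, so that $\lambda/2\le v_0\le\lambda$ and $5Ls\le v_0/5000$. By (\ref{center}), the vector $\be_{q_0}+v_0\bt=(1-v_0)(M\bbeta-\bt)$ has $|\cdot|_1$-norm at most $5Ls$. In particular every $v_0|t_l|$ lies in $[0,1/50]$, an interval on which $0.96\le f'\le1$. The first inequality of (\ref{hole}), at level $q_0$, therefore gives
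\[
\sum_{l=1}^L\big(f(v_0|t_l|)-f(v_0/2)\big)\le5Ls.
\]
The term $l=1$ is at least $-v_0/2$. For $l\ge2$ we have $t_l\in1/2+\Z$, so the $l$th term is $0$ if $|t_l|=1/2$ and is at least $0.96v_0$ otherwise. It follows that $|t_l|=1/2$ for every $l\ge2$. The remaining term then shows that $|b|\le1/2+5Ls/(0.96v_0)\le1/2+\delta$. This proves (i).

Let $(a,y)$ be either $(u,\omega)$ or $(1/M,x)$. In both cases
\[
\|aM\bbeta-\Psi(y)\|_2\ge a\sqrt L/2.
\]
In the first case this is (\ref{far}), and in the second it says that $\Psi(x)$ is outside the ball. By (\ref{center}), $\|a\bt-\Psi(y)\|_2\ge a(\sqrt L/2-5Ls)$. Each coordinate $l\ge2$ contributes exactly $a^2/4$ to the square of the left side. Hence
\[
\|ab-\psi(y)\|^2\ge a^2\big(1/4-5L^{3/2}s\big)\ge a^2(1/2-\delta)^2,
\]
which gives (ii) and (iii).

In the situation of (iv), we have $|M\beta_1+1/2|\le\delta$ by (\ref{center}). Also $0\in\Psi(X)$, because $C(M',0)$ is full, so $M|\beta_1|\ge1/2$. Thus $-1/2-\delta\le M\beta_1\le-1/2$, and the missed arc contains $(-1/M,-\delta/M)$.
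\end{proof}

Put $M_1=M$ if $L=1$, and $M_1=M/(1-\delta)$ if $L\ge2$. In both cases $M_1\le1.001M$.

\begin{proposition}\label{stability}
We have $\theta=0$, and $X\subset\cE_{M_1}(\omega)$ for some $\omega$ of order $3$.
\end{proposition}
\begin{proof}
If all heavy cosets had the form $C(q,\theta)$, then Proposition \ref{cover} with $u=5/8$ would give $|X|\le S_N(M)+\Lambda(5/8)^NM^{N+1}$. This contradicts (\ref{big}) and (\ref{largeN}). So there is a heavy coset $C(p,\omega)$ with $z=\omega-\theta\ne0$. Write $u=p/M$ and $v=1-u$, so that $0\le v<3/8$.

Let $x\in X$ and $\psi\in G$, and take $b$ from Lemma \ref{pin}. By (ii), $\psi(\omega)\equiv ub+1/2+w\pmod1$ for some real $w$ with $|w|\le v/2+\delta$. Together with (i) this gives
\begin{equation}\label{key}
\psi(z)\equiv w-vb\pmod1,\qquad|w-vb|\le v+2\delta<2/5.
\end{equation}
Since $\psi$ is arbitrary, $z$ has order $3$ by Lemma \ref{small}.

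Suppose that $\psi(z)=1/3$. Then (\ref{key}) forces $w-vb=1/3$ in $\R$. Hence $-vb\ge1/3-\delta-v/2>0$, so $v>0$ and
\begin{equation}\label{brange}
\frac12+\delta\ge-b\ge\frac83\left(\frac13-\delta\right)-\frac12>\frac38.
\end{equation}
Thus $\|\psi(\theta)\|=\|b+1/2\|<1/8$. Every element of $G$ is a character with $\psi(z)=1/3$, or the negative of one, or the difference of two. Therefore $\|\psi(\theta)\|<1/4$ for all $\psi\in G$, and $\theta=0$ by Lemma \ref{small}. In particular $\omega=z$ has order $3$.

Now (i) says that $b\in1/2+\Z$, so (\ref{brange}) forces $b=-1/2$ whenever $\psi(\omega)=1/3$. By (iii) and (iv),
\begin{equation}\label{gap}
\psi(x)\notin(-1/M_1,-\delta/M)\qquad\text{for all $x\in X$ and all $\psi$ with }\psi(\omega)=1/3.
\end{equation}
Fix $x\in X$, and let $q$ be its order in $\Tn/\langle\omega\rangle$. The set $V=\{\psi(x):\psi(\omega)=1/3\}$ is all of $\T$ if $q=\infty$, and is a coset of $\frac1q\Z/\Z$ otherwise. By (\ref{gap}) we have $q\le2M$. Write $qx=j\omega$ with $j\in\{0,1,2\}$. Then $V=\{\xi:q\xi=j/3\}$, so $V$ contains $-(3-j)/(3q)$. This number is less than $-\delta/M$, so (\ref{gap}) requires
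\[
q\le(3-j)M_1/3.
\]
If $j=0$ or $j=2$, then $x$ has order at most $M_1$. If $j=1$, then $qx=\omega$ with $q\le2M_1/3$. In every case $x\in\cE_{M_1}(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The translates of $\cE_M(\omega)$ are exceptional by Example \ref{ex3}. Conversely, let $X$ be an exceptional set at least as large. Then (\ref{big}) holds, and after a translation $X\subset\cE_{M_1}(\omega)$ by Proposition \ref{stability}. It suffices to show that $M_1=M$, since then $X=\cE_M(\omega)$.

Suppose not. Then $L\ge2$, the number $M$ is an integer, and $r=M-M'$ is a positive integer. We compare the points that $X$ gains over $\cE_M(\omega)$ with those it loses.

Each point of $X\setminus\cE_M(\omega)$ lies in a coset $C(q,0)$ with $M<q\le M_1$, or in a coset $C(q,\omega)$ with $2M/3<q\le2M_1/3$. Since $M_1-M\le2\delta M=4000L^2r$, there are at most $10^4L^2r$ of these cosets. Those of the second kind have at most $(0.7M)^N$ elements. One of the first kind contains fewer than $(5q/8)^N\le(0.7M)^N$ points of $X$, for otherwise Proposition \ref{fill} would contradict (\ref{cube}). Hence
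\[
|X\setminus\cE_M(\omega)|\le10^4L^2r\,(0.7M)^N.
\]
On the other hand, $C(q,0)$ is not heavy for any of the $r$ integers $q$ with $M'<q\le M$. For each of them, $X$ contains at most $(5M/8)^N$ of the $J_N(q)\ge(0.99M)^N/2$ points of order $q$. Hence
\[
|\cE_M(\omega)\setminus X|\ge r\left(\frac{0.99^N}2-(5/8)^N\right)M^N.
\]
By (\ref{largeN}) we get $|X|<|\cE_M(\omega)|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymp}]
Since $k$ is monotone in $\ep$, we may assume that $M$ is an integer. The points of order at most $R$ in $\Tn$ correspond to the primitive vectors $(a_1,\dots,a_N,q)\in\Z^{N+1}$ with $0\le a_i<q\le R$. By M\"obius inversion their number is asymptotic to $R^{N+1}/((N+1)\zeta(N+1))$, and they are equidistributed among the nonzero residue classes modulo $3$. So those with $3\mid q$ have limiting proportion $(3^N-1)/(3^{N+1}-1)$. Apply this to (\ref{size}) with $R=M$ and $R=2M$.
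\end{proof}

\section{The version for boxes}\label{boxsec}

A cube can avoid a grid by using just one coordinate. For this reason several cosets of the same level can coexist, and $\kappa_L$ counts how many. We need a robust form of its definition.

\begin{lemma}\label{kappa}
We have $2^L-1\le\kappa_L\le(2^L-1)^2$. Moreover there is $\tau>0$, depending only on $L$, with the following property. For every $N$ and every $\Theta\subset\Tn$ with $\kappa_L+1$ elements, there is $\Psi\in G^L$ such that
\[
\max_{\theta\in\Theta}\ \min_{1\le l\le L}\|\psi_l(\theta)-c_l\|>\tau\qquad\text{for all }c_1,\dots,c_L\in\T.
\]
\end{lemma}
\begin{proof}
Let $\Theta$ consist of $2^L-1$ elements of an elementary abelian $2$-group. Then $\Psi(\Theta)$ omits some $\bxi\in\{0,1/2\}^L$, and the choice $c_l=\xi_l+1/2$ shows that $\Theta$ is $L$-covered.

Now let $\Theta$ be a finite $L$-covered set. The group it generates embeds in $\T^{|\Theta|}$, and homomorphisms to $\T$ extend from subgroups, so we may assume that $\Theta$ lies in this torus. For each $\Psi$ and suitable $c_l$, the trigonometric polynomial $\prod_l(1-\cos2\pi(\xi_l-c_l))$ vanishes on $\Psi(\Theta)$. Its constant term is $1$. Its other frequencies $\bm$ lie in $\{0,\pm1\}^L$, and the absolute values $a_{\bm}$ of their coefficients are independent of the $c_l$ and sum to $2^L-1$. Thus $1\le\sum_{\bm\ne\mathbf 0}a_{\bm}|\widehat\Theta(\bm\cdot\Psi)|$. Averaging with (\ref{moment}) gives $1\le(2^L-1)|\Theta|^{-1/2}$.

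Finally suppose that no $\tau$ works, and take a counterexample $\Theta_n$ for $\tau=1/n$. The sets $H_n=\{(\psi(\theta))_{\theta\in\Theta_n}:\psi\in G\}$ are closed subgroups of $\T^{\kappa_L+1}$. A subsequence converges in the Hausdorff metric to a closed subgroup $H$. By Lemma \ref{small}, any two coordinates differ by at least $1/3$ somewhere on $H_n$, and hence somewhere on $H$. So the coordinates are $\kappa_L+1$ distinct elements of the dual group of $H$. Every homomorphism from this dual group to $\T$ is evaluation at a point of $H$. Passing to the limit, we see that the coordinates form an $L$-covered set. This contradicts the definition of $\kappa_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boxes}]
Here $M=1/(2\ep)$, and $k_\square$ is the largest size of a set satisfying (\ref{cube}).

For the lower bound let $N>\kappa_L$. Embed an $L$-covered set of size $\kappa_L$ in $\T^{N-1}\times\{0\}$, and translate it so that its last coordinate is irrational. The resulting set $\Theta$ is still $L$-covered. The cosets $C(q,\theta)$ with $q\le M$ and $\theta\in\Theta$ are disjoint. Indeed, $qx=\theta$ and $q'x=\theta'$ imply $q'\theta=q\theta'$, and the last coordinate then gives $q=q'$. So their union $X$ has $\kappa_LS_N(M)$ points. Given $\Psi$, take $c_1,\dots,c_L\in[0,1)$ from the covering property. As in Example \ref{ex2}, $\Psi(X)$ misses the cube $\prod_l((c_l-1)/M,c_l/M)$.

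For the upper bound let $X$ be a finite set satisfying (\ref{cube}), and put $u=\max(5/8,1-2\tau)$. Suppose that for some $q\le M$ there is a set $\Theta$ of $\kappa_L+1$ points $\theta$ with $|X\cap C(q,\theta)|>(uM)^N$. Then $q>uM$. Take $\Psi$ from Lemma \ref{kappa}. If $N$ is large in terms of $L$, Proposition \ref{fill} lets us change $\Psi$, keeping its values on $\Theta$, so that all the sets $X\cap C(q,\theta)$ are full. Let $\bbeta$ be the center of a missed cube. For each $\theta\in\Theta$ there is an $l$ with
\[
\|q\beta_l-\psi_l(\theta)\|\ge\frac q{2M}>\frac12-\tau.
\]
Taking $c_l=q\beta_l+1/2$ contradicts the choice of $\Psi$. So each level has at most $\kappa_L$ such cosets, and Proposition \ref{cover} gives
\[
|X|\le\kappa_LS_N(M)+\Lambda u^NM^{N+1}.
\]
The theorem follows with any $c\in(u,1)$.
\end{proof}

\section{Concluding Remarks}\label{concl}

Theorem \ref{main} cannot hold for all $L$ and $N$. If $L>N+1$, a volume comparison gives the larger lower bound $k(\ep;L,N)\gg_L\ep^{-L}$. If $N=1$, then $|\cE_M(\omega)|\sim33M^2/(8\pi^2)$, which is less than $S_1(M)$. For every $N\ge2$, however, Example \ref{ex3} is asymptotically larger than Example \ref{ex2}, because
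\[
\frac{2^{N+1}-1}{3^{N+1}-1}>2^{-N}\ge\zeta(N+1)-1.
\]
We do not know whether Corollary \ref{asymp} holds for $L=1$ and all $N\ge2$. Our proof requires $N$ to be a few thousand in that case. We also leave open the exact value of $k_\square$ for $L\ge2$, and the corresponding extremal problem for the polynomial matrices studied in \cite{kl}.

Kelly and L\^e \cite[Section 6]{kl} ask which locally compact abelian groups $\Gamma$ have the property that, for every $\ep>0$, every infinite subset has an $\ep$-dense image under some continuous character. Torsion is again the only obstruction: the property holds if and only if $\Gamma[q]=\{x:qx=0\}$ is finite for every $q\ge1$. Necessity is clear, since every character maps $\Gamma[q]$ into $\frac1q\Z/\Z$. For sufficiency, the continuous characters of $\Gamma$ separate points, so Lemma \ref{bmv} and (\ref{moment}) apply as they did for $\Tn$. With $M=1/(2\ep)\ge1$, they show that a finite set with no $\ep$-dense image has at most $144M^2\max_{q\le2M}|\Gamma[q]|$ elements.

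\end{document}
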